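\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bF}{\mathbf{F}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}\newcommand{\bJ}{\mathbf{J}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bT}{\mathbf{T}}\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bb}{\mathbf{b}}\newcommand{\be}{\mathbf{e}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\bTh}{\boldsymbol{\Theta}}\newcommand{\bDel}{\boldsymbol{\Delta}}
\newcommand{\E}{\mathbb{E}}\newcommand{\PP}{\mathbb{P}}
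\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\Supp}{\mathsf{Supp}}\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}\newtheorem{remark}{Remark}

\title{A Short Proof of the No-Eigenvalue Property for Generally Correlated and Noncentral Sample Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many uses of large sample covariance matrices require that no eigenvalue fall in a gap of the limiting spectrum. Zhuang, Zhang, Xu, and Song proved this ``no-eigenvalue'' property for matrices whose independent columns have general means and different correlations. We give a short proof of their theorem, and we remove two of its hypotheses. The noise is revealed in many sparse batches, and the batches not yet revealed are replaced by a deterministic term. The resolvent is then nearly a martingale, and two applications of the discrete Gr\"onwall inequality bound its norm. The proof needs no stability analysis of the fixed-point equations, no estimate of the Stieltjes transform to order $1/n$, no Gaussian comparison, and no free probability. The only concentration inequalities it quotes are the matrix Bernstein and Burkholder inequalities. The convergence of the trace and bilinear forms of the resolvent follows from the same argument.
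\end{abstract}

\section{Introduction}
Sample covariance matrices underlie many procedures in statistics, signal processing, and wireless communications. For a $p$-by-$n$ data matrix $\bSig$, put $\bS=\bSig\bSig^H$. When $p$ and $n$ grow at the same rate, the empirical spectral distribution (ESD) of $\bS$ is typically close to a deterministic law, the first example being that of Mar\v{c}enko and Pastur \cite{MP}.

Such a statement does not locate every eigenvalue, since a single one carries mass only $1/p$. Bai and Silverstein \cite{BS98} showed, for centered columns with a common covariance, that the gaps of the limiting support eventually contain no eigenvalue at all. Zhuang \textit{et al.} \cite{ZZXS} extended this to columns with non-zero means and different correlations. Their proof is long because it estimates the Stieltjes transform of the ESD finely enough to see a single eigenvalue.

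In this paper we avoid that precision. We show that a high power of the resolvent has a bounded normalized trace, whereas one eigenvalue in a gap would make it diverge. Any constant bound will do, so errors of size $n^{-c}$ with a very small $c>0$ are harmless.

\subsection{Related Works}
\subsubsection{Convergence of the ESD}
Noncentral models were studied by Dozier and Silverstein \cite{DS} and, with a variance profile, by Hachem \textit{et al.} \cite{HLN,HLNV}. The fixed-point system of \cite{ZZXS} extends theirs. After linearization it becomes a matrix Dyson equation, for which existence and uniqueness were settled in \cite{HRS} and a stability theory was developed in \cite{AEK}.

\subsubsection{No-Eigenvalue Property}
The result of \cite{BS98} was extended to separable correlations \cite{PS}, to noncentral models \cite{BS12,BHSZ}, and to centered Gaussian columns with different correlations \cite{KA}. The proof in \cite{ZZXS} follows the plan of \cite{BS98}. It obtains a preliminary rate for the resolvent, inverts a linear system of $2n$ equations, and counts the eigenvalues in the gap for $\bS$ and for its leave-one-out versions. It then estimates the fluctuation and the bias of $\Tr(\bS-z\bI_p)^{-1}$ and ends with a differencing argument.

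Two general theories also exclude outliers. The first combines local laws with the stability of the Dyson equation; see \cite{AEKN} and, for noncentral matrices with a common covariance, \cite{HHB}. The second combines the universality theorem of Brailovskaya and van Handel \cite{BvH}, recently given a more elementary proof by Tropp \cite{Tropp26}, with the intrinsic freeness theorem of Bandeira \textit{et al.} \cite{BBvH}. It applies to the present model after truncation and linearization, so it offers another route to results of this kind. The work on that route lies in two comparison theorems, first with a Gaussian matrix and then with a free operator. We use neither theory.

\subsubsection{Dynamical Methods}
Our interpolation is a discrete form of the method of characteristics, which goes back to Pastur \cite{Pastur}. Von Soosten and Warzel \cite{vSW} used that method, with a continuous martingale and Gr\"onwall's inequality, to prove a local law for Wigner matrices with regular entry densities. Characteristics were used to exclude outliers along Gaussian flows in \cite{AH,EHR}. Detecting the spectrum through traces of high powers of the resolvent is taken from \cite{BBvH}. Wang \textit{et al.} \cite{WLZ} track such traces while replacing a free operator by a matrix in many small steps, and they bound each step with the estimates of \cite{BBvH}. These are the closest earlier arguments known to us. Propagating a Schatten norm one independent factor at a time is also familiar from products of random matrices \cite{HNTW}.

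\subsection{Contributions}
\subsubsection{A Short Proof}
The new element is the combination of two devices. First, we split the entries into batches that are small in \emph{spectral norm}. All terms of order three and higher can then be bounded by products of norms, whatever the law of the entries. Second, inside a gap the conditional variance of a resolvent increment is at most a small multiple of the square of the resolvent. Traces of powers therefore grow by only a bounded factor. Apart from truncation, the whole probabilistic argument consists of Lemma \ref{lem:power} and Appendix \ref{app:core}.

\subsubsection{Fewer Hypotheses}
Theorem 2 of \cite{ZZXS} assumes that the solutions of the fixed-point system have boundary values on the real axis, and that certain of these values stay away from $0$ and $-1$. We need neither assumption.

\subsubsection{Convergence of the Resolvent}
The other main result of \cite{ZZXS}, the deterministic approximation of the resolvent, is a by-product of the same estimate.

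\subsection{Paper Outline}
Section \ref{sec:model} gives the model. Section \ref{sec:main} states the results and reduces the no-eigenvalue property to two propositions, and Section \ref{sec:concl} concludes. Appendix \ref{app:tools} collects the tools, Appendix \ref{app:trunc} truncates the entries, and Appendices \ref{app:det}--\ref{app:thm1} contain the remaining proofs.

\subsection{Notations}
\subsubsection{Matrices}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\preceq$ for the semidefinite order, $\jmath$ for the imaginary unit, and $[n]=\{1,\dots,n\}$. For a square matrix, $\Im\bT=(\bT-\bT^H)/(2\jmath)$. The Hermitian dilation of any matrix $\bT$ is
\[
\breve{\bT}=\begin{bmatrix}\mathbf{0}&\bT\\ \bT^H&\mathbf{0}\end{bmatrix},
\qquad\text{so that}\qquad \breve{\bT}^2=\diag(\bT\bT^H,\bT^H\bT).
\]
\subsubsection{Constants and Probability}
The letter $K$ denotes a constant that may change from line to line. It may depend on the bounds in the assumptions and on parameters declared fixed, and $K_q$ may depend on $q$ as well. All estimates are for large $n$. For a random scalar or matrix, $\|\bT\|_{L^q}=(\E\|\bT\|^q)^{1/q}$. An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $D>0$, its complement has probability at most $n^{-D}$ for all large $n$.

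\section{Problem Statement}\label{sec:model}
As in \cite{ZZXS}, let
\begin{equation}\label{eq:model}
\bSig=\bA+\frac1{\sqrt n}\begin{bmatrix}\bB_1\bx_1&\cdots&\bB_n\bx_n\end{bmatrix}\in\C^{p\times n},\qquad \bS=\bSig\bSig^H,
\end{equation}
where $\bA\in\C^{p\times n}$ and $\bB_j\in\C^{p\times d_j}$ are deterministic and may depend on $n$. Put $\bOm_j=\bB_j\bB_j^H$.

\begin{assumption}[Dimensions]\label{as:1}
The ratios $p/n$ and $d_j/n$ stay bounded away from $0$ and $\infty$ as $n\to\infty$, uniformly in $j\in[n]$.
\end{assumption}
\begin{assumption}[Entries]\label{as:2}
We have $[\bx_j]_i=X_{ij}$, where $\{X_{ij}\}_{i,j\ge1}$ is an i.i.d.\ complex array with $\E X_{11}=0$, $\E|X_{11}|^2=1$, and $\E|X_{11}|^{4+\varepsilon}<\infty$ for some $\varepsilon>0$.
\end{assumption}
\begin{assumption}[Correlations]\label{as:3}
We have $\limsup_n\max_j\|\bOm_j\|<\infty$ and $\liminf_n\min_jp^{-1}\Tr\bOm_j>0$.
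\end{assumption}
\begin{assumption}[Mean]\label{as:4}
We have $\limsup_n\|\bA\|<\infty$.
\end{assumption}

These are Assumptions 1--4 of \cite{ZZXS}. Nothing is assumed about $\E X_{11}^2$, so real entries are included. Decreasing $\varepsilon$ if necessary, we take $\varepsilon\le1$ and set
\begin{equation}\label{eq:par}
\alpha=\frac{\varepsilon}{8+2\varepsilon}\le\frac1{10},\qquad L=\lceil n^{\alpha}\rceil,\qquad \theta=L^{-1/20},\qquad N=p+n .
\end{equation}
Here $L$ will be the number of batches and $\theta$ the distance from the real axis. For large $n$,
\begin{equation}\label{eq:scales}
L^{-1}=\theta^{20},\qquad n^{-\alpha}\le2\theta^{20},\qquad n^{-1/2}\le\theta^{40},\qquad \log n\le\theta^{-1},\qquad \theta\le n^{-\alpha/20}.
\end{equation}

\section{Main Results}\label{sec:main}
Let $\bQ(z)=(\bS-z\bI_p)^{-1}$. Let $\mathcal S$ be the class of Stieltjes transforms $z\mapsto\int(\lambda-z)^{-1}\mu(\mathrm d\lambda)$ of finite non-negative measures on $\R_+=[0,\infty)$; these functions are analytic on $\C\setminus\R_+$. The fixed-point system of \cite{ZZXS} is, for $z\in\C^+$,
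\begin{equation}\label{eq:system}
\delta_j(z)=\frac1n\Tr\bOm_j\bTh(z),\qquad \widetilde\delta_j(z)=[\widetilde\bTh(z)]_{j,j},\qquad j\in[n],
\end{equation}
where
\begin{align*}
\bF^{-1}&=-z\Big(\bI_p+\frac1n\sum_{j}\widetilde\delta_j\bOm_j\Big),&
\widetilde\bF^{-1}&=-z\diag(1+\delta_1,\dots,1+\delta_n),\\
\bTh&=\big(\bF^{-1}-z\bA\widetilde\bF\bA^H\big)^{-1},&
\widetilde\bTh&=\big(\widetilde\bF^{-1}-z\bA^H\bF\bA\big)^{-1}.
\end{align*}
It has a unique solution in $\mathcal S^{2n}$, and $m_n(z)=p^{-1}\Tr\bTh(z)$ is the Stieltjes transform of a probability distribution $F^n$ on $\R_+$. These facts serve only to define $F^n$, and Remark \ref{rem:exist} derives them from \cite{HRS}. We work with singular values, so we put
\[
\mathcal R_n=\{0\}\cup\{\sqrt\lambda:\lambda\in\Supp(F^n)\}.
\]

We now linearize the model. Let $\mathcal I=\{(i,j):j\in[n],\,i\in[d_j]\}$. Let $\bb_{ij}\in\C^N$ be the $i$-th column of $n^{-1/2}\bB_j$ followed by $n$ zeros, and let $\be_j$ be the $(p+j)$-th coordinate vector of $\C^N$. Then
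\begin{equation}\label{eq:lin}
\breve\bSig=\breve\bA+\sum_{(i,j)\in\mathcal I}\big(X_{ij}\bb_{ij}\be_j^H+\overline{X_{ij}}\,\be_j\bb_{ij}^H\big),
\qquad \sum_i\bb_{ij}\bb_{ij}^H=\frac1n\diag(\bOm_j,\mathbf 0).
\end{equation}
For $w\in\C^+$ let $\bG(w)=(\breve\bSig-w\bI)^{-1}$. Its upper left $p$-by-$p$ block is $w\bQ(w^2)$. Its deterministic counterpart is
\begin{equation}\label{eq:M}
\bM(w)=\Big[\breve\bA-w\bI-\diag\Big(\frac1n\sum_jw\widetilde\delta_j(w^2)\bOm_j,\;w\delta_1(w^2),\dots,w\delta_n(w^2)\Big)\Big]^{-1}.
\end{equation}
Finally, define a positivity-preserving linear map on $N$-by-$N$ matrices by
\begin{equation}\label{eq:Gamma}
\Gamma[\bT]=\sum_{(i,j)\in\mathcal I}\Big((\be_j^H\bT\be_j)\,\bb_{ij}\bb_{ij}^H+(\bb_{ij}^H\bT\bb_{ij})\,\be_j\be_j^H\Big).
\end{equation}

\begin{proposition}\label{prop:det}
Let $w=x+\jmath\eta$ with $x,\eta>0$, and write $\bM=\bM(w)$.
\begin{itemize}
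\item[(i)] We have $\Im\bM\succ0$ and $\|\bM\|\le1/\eta$. The upper left block of $\bM$ is $w\bTh(w^2)$, and
\begin{equation}\label{eq:mde}
\bM^{-1}=\breve\bA-w\bI-\Gamma[\bM].
\end{equation}
\item[(ii)] If $x\notin\mathcal R_n$, then $\Im\bM\preceq\eta\,\dist(x,\mathcal R_n)^{-2}\,\bI$.
\end{itemize}
\end{proposition}
\textit{Proof:} See Appendix \ref{app:det}. \qed

\subsection{Convergence of the Resolvent}
\begin{theorem}[{\cite[Theorem 1]{ZZXS}}]\label{thm:1}
Let Assumptions \ref{as:1}--\ref{as:4} hold and fix $z\in\C^+$. For deterministic $\bC\in\C^{p\times p}$ and $\bu,\bv\in\C^p$ whose norms are bounded in $n$,
\[
\frac1p\Tr\bC[\bQ(z)-\bTh(z)]\xrightarrow{a.s.}0,\qquad \bu^H[\bQ(z)-\bTh(z)]\bv\xrightarrow{a.s.}0 .
\]
\end{theorem}
\textit{Proof:} See Appendix \ref{app:thm1}. \qed

\subsection{No Eigenvalues outside the Support}
\begin{theorem}\label{thm:2}
Let Assumptions \ref{as:1}--\ref{as:4} hold and fix $\kappa>0$. Almost surely, for all large $n$, every eigenvalue $\lambda$ of $\bS$ satisfies
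\begin{equation}\label{eq:incl}
\dist(\sqrt\lambda,\mathcal R_n)<\kappa .
\end{equation}
In particular, let $a>0$ and let $[a,b]$ lie in an open interval that is disjoint from $\Supp(F^n)$ for all large $n$. Then
\begin{equation}\label{eq:noeig}
\PP\big[\text{$\bS$ has no eigenvalue in $[a,b]$ for all large $n$}\big]=1 .
\end{equation}
\end{theorem}

Statement \eqref{eq:noeig} is \cite[Theorem 2]{ZZXS}, without Assumption 5 of that paper and without its condition $\liminf_n\inf_{x\in[a,b]}\min_j\{|\widetilde\delta_j(x)|,|1+\delta_j(x)|\}>0$.

\textit{Proof:} There are three steps.

\textit{Step 1: Truncation.} Appendix \ref{app:trunc} changes $\bSig$ by a matrix whose norm tends to zero almost surely. This moves each singular value by $o(1)$. Since $\kappa$ is arbitrary, it suffices to prove \eqref{eq:incl} for the modified matrix. Its entries $X_{ij}$ depend on $n$, are i.i.d.\ for each $n$, and satisfy
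\begin{equation}\label{eq:trunc}
\E X_{ij}=0,\qquad \E|X_{ij}|^2=1,\qquad |X_{ij}|\le2n^{1/2-\alpha},\qquad \|\bSig\|\le n .
\end{equation}

\textit{Step 2: The resolvent bound.} The following proposition is proved in Appendix \ref{app:core}.

\begin{proposition}\label{prop:core}
Assume \eqref{eq:trunc} and fix $K_0>0$. Let $w=x+\jmath\eta$ satisfy
\begin{equation}\label{eq:hyp}
x>0,\qquad \eta\ge\theta,\qquad \Im\bM(w)\preceq K_0\eta\,\bI ,
\end{equation}
and let $\bu\in\C^N$ be a deterministic unit vector. Then w.o.p., uniformly in $w$ and $\bu$,
\begin{equation}\label{eq:core}
\big|\bu^H[\bG(w)-\bM(w)]\bu\big|\le\theta^2\qquad\text{and}\qquad\|\bG(w)\|\le\frac1{2\theta}.
\end{equation}
\end{proposition}

\textit{Step 3: A union bound.} Consider the points $x\in\theta\mathbb Z\cap(0,n+1]$ with $\dist(x,\mathcal R_n)\ge\kappa/2$. There are at most $n^2$ of them. By Proposition \ref{prop:det}(ii), each $w=x+\jmath\theta$ satisfies \eqref{eq:hyp} with $K_0=4/\kappa^2$. By Proposition \ref{prop:core} and the Borel--Cantelli lemma, almost surely, $\|\bG(x+\jmath\theta)\|\le1/(2\theta)$ at all these points for all large $n$.

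Suppose that $\lambda$ violates \eqref{eq:incl} for such an $n$. Then $\sqrt\lambda\in[\kappa,n]$ is an eigenvalue of $\breve\bSig$, and it lies within $\theta$ of one of the points $x$. Hence $\|\bG(x+\jmath\theta)\|\ge1/(\sqrt2\,\theta)$, a contradiction. This proves \eqref{eq:incl}.

For \eqref{eq:noeig}, choose $0<a'<a\le b<b'$ with $(a',b')\cap\Supp(F^n)=\emptyset$ for all large $n$, and take $\kappa=\min(\sqrt a-\sqrt{a'},\sqrt{b'}-\sqrt b)$. \qed

\begin{remark}
The gap enters only through \eqref{eq:hyp}, which keeps $\|\bG\bv\|$ bounded for deterministic unit vectors $\bv$ along the whole interpolation. The Gr\"onwall constants are therefore bounded, although they are exponentially large in $\kappa^{-2}$. This replaces the stability analysis of \eqref{eq:system}.
\end{remark}

Letting $\kappa\downarrow0$ in \eqref{eq:incl} gives \cite[Corollary 2]{ZZXS} with an explicit constant.
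\begin{corollary}
Under Assumptions \ref{as:1}--\ref{as:4}, almost surely $\limsup_n\lambda_{\max}(\bS)\le\limsup_n\sup\Supp(F^n)$.
\end{corollary}

\section{Conclusion}\label{sec:concl}
We proved the no-eigenvalue theorem and the resolvent approximation of \cite{ZZXS} from a single interpolation, expanded to second order. The method is deliberately crude. It does not reach the fluctuation scale of the edges, and it uses the extra $\varepsilon$ in the moment assumption to make the batches polynomially small. Like \cite[Theorem 2]{ZZXS}, our theorem says nothing about intervals that contain the origin.

\appendices
\section{Mathematical Tools}\label{app:tools}
The first three lemmas are standard results, quoted from the literature.

\begin{lemma}[Matrix Bernstein, {\cite[Theorem 1.4]{Tropp12}}]\label{lem:bern}
Let $\bZ_l$ be finitely many independent, centered, Hermitian $d$-by-$d$ matrices with $\|\bZ_l\|\le\rho$ and $\|\sum_l\E\bZ_l^2\|\le\sigma^2$. Then $\PP(\|\sum_l\bZ_l\|\ge t)\le2d\exp\{-t^2/(2\sigma^2+2\rho t/3)\}$ for $t>0$. Integrating this tail gives, for $q\ge1$,
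\[
\Big\|\sum_l\bZ_l\Big\|_{L^q}\le K_q(\sigma+\rho)\log(2d).
\]
\end{lemma}

\begin{lemma}[Burkholder \cite{Burk}]\label{lem:burk}
For complex martingale differences $\xi_l$ and $q\ge2$,
\[
\Big\|\sum_l\xi_l\Big\|_{L^q}\le K_q\Big\|\Big(\sum_l|\xi_l|^2\Big)^{1/2}\Big\|_{L^q}\le K_q\Big(\sum_l\|\xi_l\|_{L^q}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{lemma}[Herglotz representation, {\cite[Section 3.4]{Teschl}}]\label{lem:herg}
Let $f$ be analytic on $\C^+$ with $\Im f\ge0$ and $|f(w)|\le1/\Im w$. Then $f(w)=\int_\R(t-w)^{-1}\nu(\mathrm dt)$ for a unique non-negative measure $\nu$ of mass at most $1$. If $\Im f(x+\jmath\eta)\to0$ as $\eta\downarrow0$, locally uniformly for $x$ in an open set $U$, then $\nu(U)=0$.
\end{lemma}

\begin{lemma}\label{lem:ward}
If $\Im\bT\preceq-\eta\bI$ with $\eta>0$, then $\bG=\bT^{-1}$ exists, $\|\bG\|\le1/\eta$, and $\eta\bG\bG^H\preceq\Im\bG$, $\eta\bG^H\bG\preceq\Im\bG$.
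\end{lemma}
\textit{Proof:} For a unit vector $\bv$ we have $\|\bT\bv\|\ge|\Im(\bv^H\bT\bv)|\ge\eta$. Also $\Im\bG=-\bG(\Im\bT)\bG^H=-\bG^H(\Im\bT)\bG$. \qed

The last lemma controls one step of a trace power. Its second-order term is handled as in the usual proof of the matrix Khintchine inequality; see \cite{Tropp16}.

\begin{lemma}\label{lem:power}
Fix an integer $k\ge2$ and put $\Phi(\bT)=\Tr(\bI+\bT^{2k})$. Let $\bT$ be deterministic and $\bD$ random, both Hermitian, and suppose that
\[
\|\E\bD\|\le\tau,\qquad \E\bD^2\preceq\tau(\bI+\bT^2),\qquad \E\|\bD\|^r\le\tau\quad(3\le r\le2k).
\]
Then $\E\Phi(\bT+\bD)\le(1+2\cdot4^k\tau)\Phi(\bT)$.
\end{lemma}
\textit{Proof:} Expand $(\bT+\bD)^{2k}$ into $4^k$ words. It suffices to show that the expected trace of a word with $r\ge1$ letters $\bD$ has modulus at most $2\tau\Phi(\bT)$. Note that $\Tr|\bT|^l\le\Phi(\bT)$ for $0\le l\le2k$.

If $r=1$, then $|\Tr\bT^{2k-1}\E\bD|\le\tau\Phi(\bT)$.

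If $r=2$, the trace is $\Tr\bT^l\bD\bT^{m}\bD$ with $l+m=2k-2$. Work in an eigenbasis of $\bT$, with eigenvalues $t_i$. The weighted arithmetic--geometric mean inequality and the symmetry of $|[\bD]_{i,j}|$ give
\[
|\Tr\bT^l\bD\bT^m\bD|\le\sum_{i,j}|t_i|^l|t_j|^m|[\bD]_{i,j}|^2\le\sum_{i,j}t_i^{2k-2}|[\bD]_{i,j}|^2=\Tr\bT^{2k-2}\bD^2 .
\]
The expectation of the right side is at most $\tau\Tr(\bT^{2k-2}+\bT^{2k})\le2\tau\Phi(\bT)$.

If $r\ge3$, H\"older's inequality for Schatten norms bounds the modulus of the trace by
\[
(\Tr\bT^{2k})^{1-r/(2k)}\big(\|\bD\|^{2k}\Tr\bI\big)^{r/(2k)}\le\Phi(\bT)\|\bD\|^r ,
\]
whose expectation is at most $\tau\Phi(\bT)$. \qed

\section{Truncation, Centralization, and Normalization}\label{app:trunc}
This step is standard, and we use the same level as \cite{ZZXS}. Put $t_n=n^{1/2-\alpha}$, so that $t_n^{4+\varepsilon}=n^2$. Choose $\ell\ge1$ with $d_j\le\ell n$. Since
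\[
\sum_{i,j\ge1}\PP\big(\ell|X_{ij}|^{2+\varepsilon/2}>\max(i,j)\big)\le\sum_{m\ge1}2m\,\PP\big(\ell|X_{11}|^{2+\varepsilon/2}>m\big)<\infty ,
\]
almost surely only finitely many of these events occur. Hence, almost surely, $|X_{ij}|\le t_n$ for all $(i,j)\in\mathcal I$ once $n$ is large. So $X_{ij}$ may be replaced by $X'_{ij}=X_{ij}\Ind\{|X_{ij}|\le t_n\}$.

The mean $\mu_n$ and variance $\sigma_n^2$ of $X'_{ij}$ satisfy
\[
|\mu_n|\le Kt_n^{-3-\varepsilon}\le Kn^{-3/2},\qquad 0\le1-\sigma_n^2\le Kt_n^{-2-\varepsilon}+|\mu_n|^2\le Kn^{-1-2\alpha}.
\]
Thus $X''_{ij}=(X'_{ij}-\mu_n)/\sigma_n$ is standardized, $|X''_{ij}|\le2t_n$, and $|X''_{ij}-X'_{ij}|\le Kn^{-1/2-3\alpha}$.

If every entry of every $\bx_j$ in \eqref{eq:model} has modulus at most $c$, then $\bSig-\bA$ has Frobenius norm at most $K\sqrt n\,c$. Therefore passing from $X'$ to $X''$ changes $\bSig$ by at most $Kn^{-3\alpha}$ in norm, and the resulting matrix has norm at most $Kn^{1-\alpha}\le n$. This gives \eqref{eq:trunc}.

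\section{Proof of Proposition \ref{prop:det}}\label{app:det}
\textit{(i)} For $w\in\C^+$ and $\lambda\ge0$,
\[
\frac{w}{\lambda-w^2}=\frac12\Big(\frac1{\sqrt\lambda-w}+\frac1{-\sqrt\lambda-w}\Big)\in\C^+ .
\]
Hence $w\delta_j(w^2)$ and $w\widetilde\delta_j(w^2)$ have non-negative imaginary parts, and Lemma \ref{lem:ward} applies to the bracket in \eqref{eq:M}. So $\bM$ is defined and analytic on all of $\C^+$, with $\|\bM\|\le1/\Im w$ and $\Im\bM\succ0$.

If also $\Re w>0$, then $z=w^2\in\C^+$ and
\[
\bM^{-1}=\begin{bmatrix}w^{-1}\bF^{-1}&\bA\\ \bA^H&w^{-1}\widetilde\bF^{-1}\end{bmatrix}.
\]
By the Schur complement formula, the diagonal blocks of $\bM$ are $\bM_{11}=w\bTh$ and $\bM_{22}=w\widetilde\bTh$. By \eqref{eq:system} and \eqref{eq:lin}, $\be_j^H\bM\be_j=w\widetilde\delta_j$ and $\sum_i\bb_{ij}^H\bM\bb_{ij}=w\delta_j$. Thus the block diagonal matrix in \eqref{eq:M} equals $\Gamma[\bM]$, which proves \eqref{eq:mde}.

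\textit{(ii)} Put $\gamma=\sum_{(i,j)\in\mathcal I}(\be_j^H\bM\be_j)(\bb_{ij}^H\bM\bb_{ij})$. Using \eqref{eq:mde}, take the trace of the upper left block of $\bM^{-1}\bM=\bI$ and of the lower right block of $\bM\bM^{-1}=\bI$. This gives
\[
p=\Tr\bA\bM_{21}-w\Tr\bM_{11}-\gamma,\qquad n=\Tr\bM_{21}\bA-w\Tr\bM_{22}-\gamma .
\]
Subtracting, we obtain
\[
\Tr\bM(w)=2pw\,m_n(w^2)+\frac{p-n}{w}.
\]
The right side is analytic near the open set $U=(0,\infty)\setminus\mathcal R_n$ and real on $U$. So $\Im\Tr\bM(x+\jmath\eta)\to0$ as $\eta\downarrow0$, locally uniformly on $U$.

For a unit vector $\bv$, let $\nu_\bv$ be the measure that Lemma \ref{lem:herg} associates with $\bv^H\bM(w)\bv$. Since $0\le\Im(\bv^H\bM\bv)\le\Im\Tr\bM$, we have $\nu_\bv(U)=0$. Thus $\nu_\bv$ is carried by $(-\infty,0]\cup\mathcal R_n$. Because $0\in\mathcal R_n$, this set is at distance $\dist(x,\mathcal R_n)$ from any $x>0$. Therefore
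\[
\Im(\bv^H\bM\bv)=\int\frac{\eta\,\nu_\bv(\mathrm dt)}{(t-x)^2+\eta^2}\le\frac{\eta}{\dist(x,\mathcal R_n)^2},
\]
as claimed. \qed

\begin{remark}\label{rem:exist}
The facts that define $F^n$ can be recovered as follows. Since $\Gamma$ preserves positivity, \eqref{eq:mde} has exactly one solution with $\Im\bM\succ0$ for each $w\in\C^+$, and this solution is analytic in $w$ \cite{HRS} (see also \cite{AEK}). With $\bJ=\diag(\bI_p,-\bI_n)$, uniqueness gives $\bM(-\overline w)=-\bJ\bM(w)^H\bJ$. Also $-w\bM(w)\to\bI$ as $w\to\jmath\infty$. So for a unit vector $\bv$ supported in one of the two blocks, $\nu_\bv$ is a symmetric probability measure. Equivalently, $\bv^H\bM(w)\bv=w\,m(w^2)$, where $m\in\mathcal S$ is the transform of a probability measure. The formulas $w\delta_j(w^2)=\sum_i\bb_{ij}^H\bM\bb_{ij}$ and $w\widetilde\delta_j(w^2)=\be_j^H\bM\be_j$ therefore define functions in $\mathcal S$. By the Schur complement formula they solve \eqref{eq:system}, and $m_n$ is the transform of a probability measure. Uniqueness in $\mathcal S^{2n}$ follows from part (i).
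\end{remark}

\section{Proof of Proposition \ref{prop:core}}\label{app:core}
Fix $w$ and $\bu$, and write $\bM=\bM(w)$. Constants may depend on $K_0$, but not on $w$ or $\bu$. Let $\mathcal V$ consist of $\bu$, the vectors $\be_j$, and the vectors $\bb_{ij}/\|\bb_{ij}\|$ with $\bb_{ij}\ne\mathbf 0$. It has at most $Kn^2$ elements. Put
\[
|\bT|_{\mathcal V}=\max_{\bv\in\mathcal V}|\bv^H\bT\bv|\le\|\bT\| .
\]

\subsection{Splitting the Noise}
Given a partition $\mathcal I=\mathcal I_1\cup\dots\cup\mathcal I_L$, let $\bW_s$ and $\Gamma_s$ be the parts over $\mathcal I_s$ of the first sum in \eqref{eq:lin} and of the sum in \eqref{eq:Gamma}. The $\bW_s$ are independent, centered, and Hermitian. The $\Gamma_s$ preserve positivity, and
\[
\breve\bSig=\breve\bA+\sum_s\bW_s,\qquad \Gamma=\sum_s\Gamma_s .
\]

\begin{lemma}\label{lem:split}
There is a deterministic partition such that, for all $s\in[L]$, all $q\ge1$, all deterministic matrices $\bT$, and all deterministic vectors $\bv,\bv'$,
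\begin{align}
\|\Gamma_s[\bT]\|&\le K\theta^{20}|\bT|_{\mathcal V},\label{eq:a}\\
\|\E\bW_s\bT\bW_s-\Gamma_s[\bT]\|&\le K\theta^{40}\|\bT\|,\label{eq:b}\\
\|\bW_s\|_{L^q}&\le K_q\theta^{9},\label{eq:c}\\
\|\bv^H\bW_s\bv'\|_{L^q}&\le K_q\theta^{20}\|\bv\|\|\bv'\|.\label{eq:d}
\end{align}
\end{lemma}
\textit{Proof:} We use \eqref{eq:scales} throughout, together with $\|\sum_i\bb_{ij}\bb_{ij}^H\|\le K/n$.

The matrices $\bP_{ij}=\bb_{ij}\bb_{ij}^H+\|\bb_{ij}\|^2\be_j\be_j^H$ satisfy $0\preceq\bP_{ij}\preceq(K/n)\bI$ and $\sum\bP_{ij}=\Gamma[\bI]\preceq K\bI$. Assign each $(i,j)$ to a uniformly random batch, independently. Then
\[
\Gamma_s[\bI]-L^{-1}\Gamma[\bI]=\sum_{(i,j)\in\mathcal I}\big(\Ind\{(i,j)\in\mathcal I_s\}-L^{-1}\big)\bP_{ij},
\]
and Lemma \ref{lem:bern} applies with $\rho,\sigma^2\le K/n$. The expected maximum over $s$ of the norm of this sum is thus at most $KLn^{-1/2}\log n\le1/L$. So some partition has $\|\Gamma_s[\bI]\|\le K/L$ for all $s$, and we fix it.

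For Hermitian $\bT$, the definition gives $-|\bT|_{\mathcal V}\Gamma_s[\bI]\preceq\Gamma_s[\bT]\preceq|\bT|_{\mathcal V}\Gamma_s[\bI]$. Splitting a general $\bT$ into real and imaginary parts proves \eqref{eq:a}.

By independence,
\[
\E\bW_s\bT\bW_s=\Gamma_s[\bT]+(\E X_{11}^2)\,\Pi_s[\bT]+\overline{(\E X_{11}^2)}\,\Pi_s[\bT^H]^H,\qquad
\Pi_s[\bT]=\sum_{(i,j)\in\mathcal I_s}(\be_j^H\bT\bb_{ij})\,\bb_{ij}\be_j^H .
\]
The matrix $\Pi_s[\bT]$ has at most $n$ non-zero columns. The one indexed by $p+j$ has norm at most $Kn^{-1/2}(\sum_i|\be_j^H\bT\bb_{ij}|^2)^{1/2}\le K\|\bT\|/n$. So its Frobenius norm is at most $Kn^{-1/2}\|\bT\|$, which proves \eqref{eq:b}.

Since $\be_j^H\bb_{ij}=0$, we have $\E\bW_s^2=\Gamma_s[\bI]$. By \eqref{eq:trunc}, each summand of $\bW_s$ has norm at most $Kn^{-\alpha}\le K\theta^{20}$. Lemma \ref{lem:bern} gives $\|\bW_s\|_{L^q}\le K_q\theta^{10}\log n$, and \eqref{eq:c} follows.

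For unit vectors $\bv,\bv'$, the summands of $\bv^H\bW_s\bv'$ are bounded by $K\theta^{20}$. Their total variance is at most
\[
2\sum_{(i,j)\in\mathcal I}\big(|\bv^H\bb_{ij}|^2|\be_j^H\bv'|^2+|\bv^H\be_j|^2|\bb_{ij}^H\bv'|^2\big)\le K/n .
\]
Lemma \ref{lem:bern} with $d=1$, applied to the real and imaginary parts, proves \eqref{eq:d}. \qed

\subsection{The Interpolation}
For $0\le s\le L$, define
\[
\bG_s=\Big(\breve\bA-w\bI+\sum_{r\le s}\bW_r-\sum_{r>s}\Gamma_r[\bM]\Big)^{-1}.
\]
Then $\bG_0=\bM$ by \eqref{eq:mde}, and $\bG_L=\bG(w)$. Since $\Im\Gamma_r[\bM]=\Gamma_r[\Im\bM]\succeq0$, Lemma \ref{lem:ward} applies to every $\bG_s$. In particular, $\bG_s$ exists and $\|\bG_s\|\le\theta^{-1}$ for every realization.

Put $\Lambda_s=|\bG_s-\bM|_{\mathcal V}$. By Lemma \ref{lem:ward} and \eqref{eq:hyp}, if $\Lambda_s\le\theta^2$ then
\begin{equation}\label{eq:vec}
\max\big(\|\bG_s\bv\|^2,\|\bG_s^H\bv\|^2\big)\le\frac{\Im(\bv^H\bG_s\bv)}{\eta}\le\frac{K_0\eta+\theta^2}{\eta}\le K_0+1\qquad(\bv\in\mathcal V).
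\end{equation}
Let $\E_s$ denote conditional expectation given $\bW_1,\dots,\bW_s$, and let $\bDel_s=\bG_s-\bG_{s-1}$.

\paragraph*{Part I (one step)}
Write $\bG=\bG_{s-1}$ and $\bV=\bW_s+\Gamma_s[\bM]$, so that $\bG_s^{-1}=\bG^{-1}+\bV$. Iterating the resolvent identity gives
\begin{equation}\label{eq:exp}
\bDel_s=-\bG\bV\bG_s=-\bG\bV\bG+\bG\bV\bG\bV\bG_s=-\bG\bV\bG+\bG\bV\bG\bV\bG-\bG\bV\bG\bV\bG\bV\bG_s .
\end{equation}
By \eqref{eq:a} and \eqref{eq:c}, $\|\Gamma_s[\bM]\|\le K\theta^{19}$ and $\|\bV\|_{L^q}\le K_q\theta^9$. Moreover, $\bV$ is independent of $\bW_1,\dots,\bW_{s-1}$, and each resolvent has norm at most $\theta^{-1}$. With $\bR_s=\bDel_s+\bG\bW_s\bG$, the first two expressions in \eqref{eq:exp} therefore give
\begin{equation}\label{eq:size}
\big(\E_{s-1}\|\bDel_s\|^q\big)^{1/q}\le K_q\theta^{7},\qquad
\big(\E_{s-1}\|\bR_s\|^q\big)^{1/q}\le K_q(\theta^{17}+\theta^{15})\le K_q\theta^{15}.
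\end{equation}
Next, $\E_{s-1}\bV=\Gamma_s[\bM]$ and $\E_{s-1}\bV\bG\bV=\E_{s-1}\bW_s\bG\bW_s+\Gamma_s[\bM]\bG\Gamma_s[\bM]$. By \eqref{eq:b}, the latter is within $K\theta^{37}$ of $\Gamma_s[\bG]$. The cubic term in \eqref{eq:exp} has conditional expectation of norm at most $K\theta^{27-4}$. Hence
\begin{equation}\label{eq:drift}
\big\|\E_{s-1}\bDel_s-\bG\,\Gamma_s[\bG-\bM]\,\bG\big\|\le K\theta^{23}.
\end{equation}

\paragraph*{Part II (quadratic forms)}
We show that w.o.p.\ $\Lambda_s\le\theta^2$ for all $s\le L$.

Let $\bv\in\mathcal V$. Apply \eqref{eq:d} conditionally to the vectors $\bG_{r-1}^H\bv$ and $\bG_{r-1}\bv$. Together with \eqref{eq:size}, this gives $\|\bv^H\bDel_r\bv\|_{L^q}\le K_q(\theta^{18}+\theta^{15})$. By Lemma \ref{lem:burk},
\[
\Big\|\sum_{r\le s}\bv^H(\bDel_r-\E_{r-1}\bDel_r)\bv\Big\|_{L^q}\le K_q\sqrt L\,\theta^{15}=K_q\theta^5 .
\]
So this sum exceeds $\theta^3$ in modulus with probability at most $K_q\theta^{2q}$. There are at most $Kn^3$ pairs $(s,\bv)$, and $q$ is arbitrary. Hence w.o.p.\ all these sums are at most $\theta^3$ in modulus. On that event, \eqref{eq:drift}, \eqref{eq:a}, and $L\theta^{23}=\theta^3$ give, for all $s\le L$,
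\[
\Lambda_s\le K\theta^3+\frac KL\sum_{r<s}\Lambda_r\max_{\bv\in\mathcal V}\|\bG_r^H\bv\|\|\bG_r\bv\| .
\]
We have $\Lambda_0=0$. Suppose that $\Lambda_r\le\theta^2$ for all $r<s$. Then \eqref{eq:vec} bounds the maxima by $K_0+1$, so
\[
\Lambda_{s'}\le K_1\theta^3+\frac{K_1}L\sum_{r<s'}\Lambda_r\qquad(s'\le s),
\]
with $K_1$ independent of $s$. The discrete Gr\"onwall inequality gives $\Lambda_s\le K_1\theta^3(1+K_1/L)^s\le K_1e^{K_1}\theta^3\le\theta^2$. Induction on $s$ proves the claim. Since $\bu\in\mathcal V$, this is the first half of \eqref{eq:core}.

\paragraph*{Part III (the norm)}
Fix $k\ge2$ and let $\mathcal E_s=\{\Lambda_r\le\theta^2\text{ for all }r\le s\}$. Again write $\bG=\bG_{s-1}$. We check that on $\mathcal E_{s-1}$, Lemma \ref{lem:power} applies conditionally to $\bT=\breve\bG$ and $\bD=\breve\bDel_s$, with $\tau=K_k\theta^{20}=K_k/L$.

By \eqref{eq:drift} and \eqref{eq:a},
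\[
\|\E_{s-1}\bDel_s\|\le K\theta^{-2}\theta^{20}\Lambda_{s-1}+K\theta^{23}\le K\theta^{20}.
\]
By \eqref{eq:size}, $\E_{s-1}\|\bDel_s\|^r\le K_k\theta^{21}$ for $3\le r\le2k$.

It remains to bound the second moment. By \eqref{eq:vec}, $|\bG\bG^H|_{\mathcal V}\le K_0+1$. So \eqref{eq:a} and \eqref{eq:b} give $\|\E_{s-1}\bW_s\bG\bG^H\bW_s\|\le K\theta^{20}$. Since $\bDel_s=-\bG\bW_s\bG+\bR_s$, we conclude from \eqref{eq:size} that
\[
\E_{s-1}\bDel_s\bDel_s^H\preceq2\bG\big(\E_{s-1}\bW_s\bG\bG^H\bW_s\big)\bG^H+2\big(\E_{s-1}\|\bR_s\|^2\big)\bI\preceq K\theta^{20}(\bI+\bG\bG^H).
\]
In the same way, $\E_{s-1}\bDel_s^H\bDel_s\preceq K\theta^{20}(\bI+\bG^H\bG)$. Together these say that $\E_{s-1}\breve\bDel_s^2\preceq K\theta^{20}(\bI+\breve\bG^2)$.

Lemma \ref{lem:power} and the inclusion $\mathcal E_s\subset\mathcal E_{s-1}$ now give
\[
\E\big[\Phi(\breve\bG_s)\Ind_{\mathcal E_s}\big]\le\Big(1+\frac{K_k}L\Big)\E\big[\Phi(\breve\bG_{s-1})\Ind_{\mathcal E_{s-1}}\big].
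\]
By Lemma \ref{lem:ward} and \eqref{eq:hyp}, $\|\bM\|^2\le K_0$, so $\Phi(\breve\bG_0)\le2N(1+K_0^k)$. After $L$ steps,
\[
\E\big[\|\bG(w)\|^{2k}\Ind_{\mathcal E_L}\big]\le\E\big[\Phi(\breve\bG_L)\Ind_{\mathcal E_L}\big]\le K_kn .
\]
Therefore
\[
\PP\Big(\|\bG(w)\|>\frac1{2\theta}\Big)\le\PP(\mathcal E_L^c)+K_kn(2\theta)^{2k}.
\]
The event $\mathcal E_L$ holds w.o.p.\ by Part II. Since $\theta\le n^{-\alpha/20}$ and $k$ is arbitrary, the second half of \eqref{eq:core} follows. \qed

\section{Proof of Theorem \ref{thm:1}}\label{app:thm1}
Write $z=w^2$ with $w=x+\jmath\eta$ and $x,\eta>0$ fixed. The truncation of Appendix \ref{app:trunc} changes $\bG(w)$ by $o(1)$ in norm almost surely, so we may assume \eqref{eq:trunc}. Since $\|\bM(w)\|\le1/\eta$, condition \eqref{eq:hyp} holds for large $n$ with $K_0=\eta^{-2}$.

The upper left block of $\bG(w)-\bM(w)$ is $w[\bQ(z)-\bTh(z)]$. By Proposition \ref{prop:core} and polarization, w.o.p.
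\[
\big|\bu^H[\bQ(z)-\bTh(z)]\bv\big|\le K\theta^2\|\bu\|\|\bv\| ,
\]
uniformly in deterministic $\bu,\bv\in\C^p$. Apply this to the $p$ pairs of singular vectors of $\bC$ and take a union bound. This gives $|p^{-1}\Tr\bC[\bQ(z)-\bTh(z)]|\le K\theta^2\|\bC\|$ w.o.p. The Borel--Cantelli lemma completes the proof. \qed

\end{document}
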